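\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\spanlin}{span}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\operatorname{id}}

\title{An Elementary Counterexample to the Smith--Ward Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scherer recently settled the Smith--Ward problem by finding an operator whose
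essential matrix range is not the matrix range of any of its compact
perturbations. His proof and its later variants start from a non-liftable map
and transfer it to a three-dimensional operator system by a dilation argument.
We give a short, self-contained proof that needs neither step. Our operator is
an explicit direct sum of matrices built from $9$-regular graphs. The
obstruction is a linear matrix inequality, which we check with the
arithmetic--geometric mean inequality.
\end{abstract}

{\let\thefootnote\relax\footnotetext{
2020 \textit{Mathematics Subject Classification.} 46L07, 47A12.\\
\textit{Key words and phrases.} Smith--Ward problem, matrix range, lifting
property, linear pencil.}}

\section{Introduction}

Throughout, $\HH$ is a Hilbert space of countably infinite dimension,
$\Q(\HH)=\B(\HH)/\K(\HH)$ is its Calkin algebra, and
\[
        q:\B(\HH)\longrightarrow\Q(\HH)
\]
is the canonical surjection. Given $T\in\B(\HH)$ and $N\geq1$, Smith and Ward
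\cite{SmithWard} found a compact operator $L$ such that $T+L$ and $q(T)$ have
the same $n$-th matrix range for all $n\leq N$. Whether a single $L$ works for
every $n$ became known as the Smith--Ward problem. Paulsen \cite{Paulsen}
recast it as the problem of finding a unital completely positive (u.c.p.) lift
of the identity map on $\spanlin\{1,q(T),q(T)^*\}$. For larger operator
systems such lifts were known to fail, in dimension five \cite{Paulsen} and
then in dimension four \cite{Kavruk,Harris4}.

The problem itself was answered in the negative by Scherer \cite{Scherer}. He
constructs a three-dimensional hyperrigid operator system in
$M_4(C_r^*(\F_2))$ and applies the theorem of Haagerup and Thorbj\o rnsen
\cite{HT} that $\Ext(C_r^*(\F_2))$ is not a group. Harris \cite{Harris3} showed
that any finitely generated $C^*$-algebra without the local lifting property
can take the place of $C_r^*(\F_2)$, so that Anderson's older example
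\cite{Anderson} can be used instead of \cite{HT}. Tian \cite{Tian} reduced
every finite-dimensional u.c.p.\ extension problem to dimension three. Each of
these routes to a counterexample takes a non-lifting theorem as its input, and
reaches dimension three by following spectral subspaces through a Stinespring
dilation.

In this note we write down a counterexample and verify it from the definition
of the matrix range. To each prime $p$ we attach a positive diagonal matrix
$D_p$ and the adjacency matrix $K_p$ of a finite graph, and we put
\[
        T=\bigoplus_p T_p,\qquad T_p=D_p^2+iD_p^{1/2}K_pD_p^{1/2}.
\]
For each $p$ we exhibit a linear matrix inequality that holds at every block
except $T_p$, where it fails by a fixed amount. The Calkin algebra does not see
a single block, so $T_p$ stays at a fixed distance from the matrix range of
$q(T)$. A compact perturbation cannot close all these gaps. The proof uses no
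dilation theory, hyperrigidity, $\Ext$ or random matrices, and it quotes no
non-lifting theorem. It does not recover the structural results on u.c.p.\
extensions in \cite{Scherer,Harris3,Tian}.

Several of the ideas are borrowed. Taking a diagonal real part and an imaginary
part supported on a graph is Scherer's idea. Testing a direct sum of matrices
against its own blocks in a tensor product follows Wassermann
\cite{Wassermann} and Junge--Pisier \cite{JP}; see also
\cite{Voiculescu,Ozawa}. Our graphs are variants of the expanders of Margulis
\cite{Margulis} and Gabber--Galil \cite{GG}. The edge weights are modelled on
the analysis of those expanders by Jimbo--Maruoka and Boppana, presented in
\cite[Section~8]{HLW}, and the passage from the torus to the plane in
Lemma~\ref{lem:descent} is familiar from proofs of relative property (T) for
$\mathbb Z^2\rtimes SL_2(\mathbb Z)$, as in \cite{Shalom}. No result of these
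papers is assumed. What we add is the inequality of Theorem~\ref{thm:gap},
which fits this mechanism into a single operator. It leads to the following
form of Scherer's theorem, where $\W$ is the full matrix range.

\vskip 6pt
\noindent{\bf Theorem \ref{thm:main}.} \textit{The operator $T$ satisfies
$\W(T+L)\not\subseteq\W(q(T))$, and in particular
\[
        \W(T+L)\neq\W(q(T)),
\]
for every $L\in\K(\HH)$.}

\section{Preliminaries}

The matrix ranges of an element $a$ of a unital $C^*$-algebra are
\[
        \W_n(a)=\{\phi(a)\mid \phi:C^*(1,a)\to M_n\text{ is u.c.p.}\},
        \qquad
        \W(a)=\bigsqcup_{n\geq1}\W_n(a).
\]
Taking real and imaginary parts identifies $\W(a)$ with the joint matrix range
of $(\re a,\im a)$. If $a$ is an operator on a Hilbert space, its compression
to any $n$-dimensional subspace belongs to $\W_n(a)$.

A \emph{pencil} is an expression
\[
        \Lambda(z)=A\otimes1+B\otimes\re z+C\otimes\im z,
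\]
where $A,B,C$ are selfadjoint matrices of the same size. If $\phi$ is u.c.p.,
then $\Lambda(\phi(a))=(\id\otimes\phi)(\Lambda(a))$. Therefore
\begin{equation}\label{eq:pencil}
        \Lambda(a)\geq0
        \quad\Longrightarrow\quad
        \Lambda(X)\geq0\ \text{ for all }X\in\W(a).
\end{equation}

By a \emph{graph} we mean a finite set $V$ with a symmetric relation $\sim$;
loops are allowed. Its adjacency matrix acts on $\ell^2(V)$ and has
$(x,y)$-entry $1$ if $x\sim y$ and $0$ otherwise. We need the following
well-known form of the Schur test.

\begin{lemma}\label{lem:schur}
Let $G$ be the adjacency matrix of a graph. Suppose that numbers
$\gamma(x,y)>0$ are given for $x\sim y$, with $\gamma(x,y)\gamma(y,x)\geq1$.
Then $G\leq\Gamma$, where $\Gamma$ is the diagonal matrix with entries
$\Gamma(x)=\sum_{y\sim x}\gamma(x,y)$.
\end{lemma}

\begin{proof}
For $f\in\ell^2(V)$ and $x\sim y$ we have
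\[
        2|f(x)||f(y)|\leq\gamma(x,y)|f(x)|^2+\gamma(y,x)|f(y)|^2.
\]
Summing over all ordered pairs $x\sim y$ gives
$|\langle Gf,f\rangle|\leq\langle\Gamma f,f\rangle$.
\end{proof}

\section{The matrix inequality}

For a prime $p$, let
\[
        V_p=\Bigl\{(s,t,j):\ s,t\in\bigl\{0,\tfrac1p,\ldots,\tfrac{p-1}p\bigr\},\
        (s,t)\neq(0,0),\ j\in\{0,\ldots,8\}\Bigr\}.
\]
These sets are pairwise disjoint. Define a symmetric relation on $V_p$ by
\begin{equation}\label{eq:edge}
        (s,t,j)\sim(s',t',k)
        \quad\Longleftrightarrow\quad
        t'\equiv s+3kt\ \text{ and }\ t\equiv s'+3jt'\pmod 1.
\end{equation}
Given $v=(s,t,j)$ and $k$, the first congruence determines $t'$ and the second
then determines $s'$. They are not both zero, since that would force $t=s=0$.
Hence $v$ has exactly nine neighbours $v_0,\ldots,v_8$, where $v_k$ has last
coordinate $k$.

Let $K_p$ be the adjacency matrix of this graph, acting on $\HH_p=\ell^2(V_p)$
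with its standard basis $(e_v)$. Define the \emph{colour} of $v=(s,t,j)$ and a
diagonal matrix $D_p$ by
\[
        c(v)=30j+\lfloor30t\rfloor,\qquad D_pe_v=2000^{c(v)}e_v.
\]
Then
\begin{equation}\label{eq:bounds}
        \|K_p\|\leq9,\qquad 1\leq D_p\leq2000^{269}.
\end{equation}

For primes $p$ and $r$, the matrix $K_p\otimes K_r$ is the adjacency matrix of
the graph on $V_p\times V_r$ in which $(v,w)$ has the $81$ neighbours
$(v_k,w_l)$. Consider a vertex $x=(v,w)$, with $v=(s,t,j)$ and
$w=(\tilde s,\tilde t,\tilde\jmath)$. We put
\[
        \delta(x)=t-\tilde t\in(-1,1),
\]
and call $x$ \emph{matched} if $c(v)=c(w)$. In that case $j=\tilde\jmath$ and
$|\delta(x)|<1/30$.

\begin{lemma}\label{lem:descent}
Let $p\neq r$, and let $x\in V_p\times V_r$ be matched. Then $x$ has at most
nine matched neighbours $y$, and at most one of them satisfies
$|\delta(y)|\leq|\delta(x)|$.
\end{lemma}

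\begin{proof}
Write $x=(v,w)$ as above. Every matched neighbour is one of the nine vertices
$y_k=(v_k,w_k)$, and \eqref{eq:edge} gives
\begin{equation}\label{eq:progression}
        \delta(y_k)\equiv s-\tilde s+3k\,\delta(x)\pmod 1.
\end{equation}
Suppose that $|\delta(y_k)|,|\delta(y_l)|\leq|\delta(x)|$ with $k\neq l$. Then
\[
        \delta(y_k)-\delta(y_l)-3(k-l)\delta(x)
\]
is an integer of modulus at most $26|\delta(x)|<1$, so it vanishes. Hence
\[
        3|\delta(x)|\leq|\delta(y_k)-\delta(y_l)|\leq2|\delta(x)|.
\]
It follows that $\delta(x)=0$, that is, $t=\tilde t$. Then $\delta(y_k)=0$ as
well, and \eqref{eq:progression} gives $s=\tilde s$. Thus $v=w$, which is
impossible because $V_p\cap V_r=\emptyset$.
\end{proof}

Now put
\[
        M_{p,r}=4D_p\otimes D_r^{-1}+4D_p^{-1}\otimes D_r-K_p\otimes K_r.
\]
The following theorem takes over the roles of both hyperrigidity and the
non-lifting input in \cite{Scherer,Harris3}. The idea is that the first two
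terms contribute $8$ at matched vertices and a large number at all others. On
the matched vertices, the last term costs at most $7$ when $p\neq r$, but it
can cost $9$ when $p=r$.

\begin{theorem}\label{thm:gap}
If $p\neq r$, then $M_{p,r}\geq0$. On the other hand, the unit vector
$\eta_p=|V_p|^{-1/2}\sum_{v\in V_p}e_v\otimes e_v$ satisfies
$\langle M_{p,p}\eta_p,\eta_p\rangle=-1$.
\end{theorem}

\begin{proof}
The matrix $\Delta=4D_p\otimes D_r^{-1}+4D_p^{-1}\otimes D_r$ is diagonal. Its
entry at $x=(v,w)$ is
\[
        \Delta(x)=4\bigl(2000^{c(v)-c(w)}+2000^{c(w)-c(v)}\bigr),
\]
which equals $8$ if $x$ is matched and exceeds $8000$ otherwise.

Let $p\neq r$. For $x\sim y$ in $V_p\times V_r$, set
\[
        \gamma(x,y)=
        \begin{cases}
        81   & \text{if $x$ is not matched},\\
        1/81 & \text{if $x$ is matched and $y$ is not},\\
        3    & \text{if both are matched and }|\delta(y)|\leq|\delta(x)|,\\
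        1/3  & \text{if both are matched and }|\delta(y)|>|\delta(x)|.
        \end{cases}
\]
If $\gamma(x,y)$ is $1/81$ or $1/3$, then $\gamma(y,x)$ is its reciprocal. So
$\gamma(x,y)\gamma(y,x)\geq1$ in all cases, and Lemma~\ref{lem:schur} gives
$K_p\otimes K_r\leq\Gamma$. If $x$ is not matched, then
$\Gamma(x)=81^2<8000$. If $x$ is matched, then Lemma~\ref{lem:descent} gives
\[
        \Gamma(x)\leq81\cdot\tfrac1{81}+3+9\cdot\tfrac13=7<8.
\]
Hence $K_p\otimes K_r\leq\Gamma\leq\Delta$, that is, $M_{p,r}\geq0$.

Let $p=r$. Every vertex $(v,v)$ is matched, and each row of $K_p$ contains nine
ones. Therefore
\[
        \langle M_{p,p}\eta_p,\eta_p\rangle
        =8-\frac1{|V_p|}\sum_{v,w\in V_p}\langle K_pe_v,e_w\rangle^2
        =8-9=-1.\qedhere
\]
\end{proof}

\section{Failure of the Smith--Ward property}

Identify $\HH$ with $\bigoplus_p\HH_p$, where $p$ runs over the primes, and let
\[
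        T=\bigoplus_pT_p,\qquad T_p=D_p^2+iD_p^{1/2}K_pD_p^{1/2}.
\]
By \eqref{eq:bounds}, $T$ is bounded. Write $n_p=|V_p|$, so that
$\B(\HH_p)=M_{n_p}$.

\begin{proposition}\label{prop:distance}
For every prime $p$ and every $X\in\W_{n_p}(q(T))$, we have
$\|X-T_p\|\geq1/13$.
\end{proposition}

\begin{proof}
The pencil
\[
        \Lambda(z)=4D_p\otimes1+4D_p^{-1}\otimes\re z-K_p\otimes\im z
\]
satisfies, for every prime $r$,
\begin{equation}\label{eq:congruence}
        \Lambda(T_r)=(1\otimes D_r^{1/2})\,M_{p,r}\,(1\otimes D_r^{1/2}).
\end{equation}
By Theorem~\ref{thm:gap}, all summands of $\Lambda(T)=\bigoplus_r\Lambda(T_r)$
with $r\neq p$ are positive. The remaining summand has finite rank, so
$\Lambda(q(T))=(\id\otimes q)(\Lambda(T))\geq0$. By \eqref{eq:pencil},
$\Lambda(X)\geq0$.

Let $\xi=(1\otimes D_p^{-1/2})\eta_p$. Then $\|\xi\|\leq1$, and
$\langle\Lambda(T_p)\xi,\xi\rangle=-1$ by \eqref{eq:congruence} and
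Theorem~\ref{thm:gap}. Using \eqref{eq:bounds}, we conclude that
\[
        1\leq\langle(\Lambda(X)-\Lambda(T_p))\xi,\xi\rangle
        \leq\bigl(4\|D_p^{-1}\|+\|K_p\|\bigr)\|X-T_p\|
        \leq13\|X-T_p\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
The operator $T$ satisfies $\W(T+L)\not\subseteq\W(q(T))$, and in particular
\[
        \W(T+L)\neq\W(q(T)),
\]
for every $L\in\K(\HH)$.
\end{theorem}

\begin{proof}
Let $L_p$ be the compression of $L$ to $\HH_p$. Since $L$ is compact and the
spaces $\HH_p$ are mutually orthogonal, $\|L_p\|\to0$. Choose $p$ with
$\|L_p\|<1/13$. The matrix $T_p+L_p$ is a compression of $T+L$, so it lies in
$\W(T+L)$. By Proposition~\ref{prop:distance}, it does not lie in $\W(q(T))$.
\end{proof}

The consequences for operator systems drawn in \cite{Scherer} hold for this
example too. Only here do we use Arveson's extension theorem, together with
Kavruk's theorem that a finite-dimensional operator system has the lifting
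property if and only if its dual is exact \cite[Theorem~6.6]{Kavruk}.

\begin{corollary}
The operator system $\dot S=\spanlin\{1,q(T),q(T)^*\}$ has dimension three, and
its inclusion into $\Q(\HH)$ admits no u.c.p.\ lift to $\B(\HH)$. Consequently,
its dual is not exact.
\end{corollary}

\begin{proof}
Suppose that $a1+b\re T+d\im T$ is compact for some scalars $a,b,d$. Then its
blocks tend to zero in norm. Since $\re T_p$ is diagonal and $\im T_p$ has an
off-diagonal entry that is at least $1$, we get $d=0$. Since every $\re T_p$
has the eigenvalues $1$ and $2000^{60}$, we get $a=b=0$. Thus $\dim\dot S=3$.

If $\sigma$ were a u.c.p.\ lift, then $\sigma(q(T))=T+L$ with $L$ compact. For
each u.c.p.\ map $\phi:C^*(1,T+L)\to M_n$, the map $\phi\circ\sigma$ would
extend to a u.c.p.\ map on $C^*(1,q(T))$. This would give
$\W(T+L)\subseteq\W(q(T))$, contrary to Theorem~\ref{thm:main}. The last
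assertion now follows from Kavruk's theorem.
\end{proof}

\end{document}
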